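\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\N{\mathbb{N}}
\newcommand\Q{\mathbb{Q}}
\newcommand\F{\mathbb{F}}
\newcommand\G{\mathbf{G}}
\newcommand\fa{\mathfrak{a}}
\newcommand\SL{\operatorname{SL}}
\newcommand\GL{\operatorname{GL}}
\newcommand\SU{\operatorname{SU}}
\newcommand\Isom{\operatorname{Isom}}
\newcommand\tr{\operatorname{tr}}

\begin{document}

\title[Joint spectral radius in higher rank]{On the joint spectral radius for isometries of higher rank spaces}
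\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a finite set of isometries of a symmetric space of non-compact type, or of product isometries of a finite product of $\delta$-hyperbolic spaces. We show that the asymptotic joint displacement of $S$ is attained, up to an additive constant, by a word of bounded length, both bounds being independent of $S$. This removes the multiplicative loss from the geometric Berger-Wang theorem of Breuillard and Fujiwara and gives its optimal uniform rate of convergence. For products of trees and most Bruhat-Tits buildings there is no error at all. The analogous inequality for the joint minimal displacement, proposed by Breuillard and Fujiwara, is shown to fail in every symmetric space and Bruhat-Tits building of rank at least two. The method also proves a conjecture of Morris on the singular value pressure.
\end{abstract}

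\maketitle

\section{Introduction}

Suppose that we move a point of a metric space by isometries taken from a finite set $S$, and that we want to escape as fast as possible. How much speed is lost if we must repeat a single short word? Can the loss and the length of the word be bounded independently of $S$? In this paper we give such bounds for the classical non-positively curved spaces of higher rank.

We use the notation of Breuillard and Fujiwara \cite{BF}. For a finite set $S$ of isometries of $(X,d)$ put $L(S,x):=\max_{s\in S}d(x,sx)$. The \emph{joint minimal displacement} and the \emph{asymptotic joint displacement} of $S$ are
$$L(S):=\inf_{x\in X}L(S,x),\qquad \ell(S):=\lim_{n\to\infty}\frac1nL(S^n,x).$$
The limit is also an infimum, and does not depend on $x$. We write $\ell(g)$ for $\ell(\{g\})$. The best speed reached by repeating a word of length at most $k$ is
$$\lambda_k(S):=\max_{1\le n\le k}\ \max_{g\in S^n}\frac{\ell(g)}{n}.$$
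With $\lambda_\infty:=\sup_k\lambda_k$ one always has $\lambda_k(S)\le\lambda_\infty(S)\le\ell(S)\le L(S)$.

The quantity $\ell(S)$ is the geometric counterpart of the logarithm of the joint spectral radius of a set of matrices. For matrices, the identity $\lambda_\infty=\ell$ is due to Berger and Wang \cite{BW}. Bochi \cite{bochi} strengthened it to $\lambda_{k_0}\ge\ell-C$, with $k_0$ and $C$ depending only on the dimension. Explicit constants were given by Breuillard \cite{breuillard}.

\subsection{A geometric Bochi inequality in higher rank}
The geometric Berger-Wang identity \cite[Theorem 1.2]{BF} states that $\lambda_\infty(S)=\ell(S)$ when $X$ is a symmetric space of non-compact type or a $\delta$-hyperbolic space. The hyperbolic case was first obtained by Oreg\'on-Reyes \cite{OR}. Breuillard and Fujiwara deduce the identity from two uniform estimates. For geodesic $\delta$-hyperbolic spaces they prove \cite[Theorem 1.4]{BF} that
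\begin{equation}\label{bf-hyp}
\lambda_2(S)\ge L(S)-K\delta
\end{equation}
with $K$ absolute. For symmetric spaces they prove \cite[Theorem 7.5]{BF} that for each $\epsilon>0$ there is $k=k(X,\epsilon)$ such that
\begin{equation}\label{bf-sym}
\lambda_k(S)\ge(1-\epsilon)\ell(S)-\epsilon .
\end{equation}
The error in \eqref{bf-sym} is unbounded as $S$ varies. Our main result replaces it by a constant.

\begin{theorem}[geometric Bochi inequality in higher rank]\label{main}
In each of the following cases there are $k_0\in\N$ and $C\ge0$ such that every finite set $S\subset H$ satisfies
$$\ell(S)-C\le\lambda_{k_0}(S)\le\ell(S).$$
\begin{enumerate}
\item $X$ is a symmetric space of non-compact type and $H=\Isom(X)$.
\item $X$ is a product of $r$ spaces, each $\delta$-hyperbolic, with the $\ell^2$ product metric, and $H$ is the group of isometries preserving the product decomposition up to a permutation of the factors. Here $k_0$ depends only on $r$, and $C=16\delta\sqrt r$.
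\end{enumerate}
\end{theorem}

In (2) hyperbolicity refers to the four-point condition \eqref{four}, and the factors need not be proper or geodesic. The interest of (2) is in the case $r\ge2$, where \eqref{bf-hyp} provides a good word in each factor but not a common one. Applying the theorem to the powers of $S$ gives a rate in the Berger-Wang identity.

\begin{corollary}[uniform Berger-Wang identity]\label{rate}
In both cases, for all finite $S\subset H$ and all $k\ge k_0$,
$$0\le\ell(S)-\lambda_k(S)\le\frac{2k_0C}{k}.$$
\end{corollary}

The order $1/k$ cannot be improved. Our $k_0$ is large, and it has to be at least exponential in the rank.

\begin{proposition}[sharpness]\label{sharp}
Let $X$ be a symmetric space of non-compact type with Weyl group $W$.
\begin{enumerate}
\item If $k<|W|$, then $\ell(S)-\lambda_k(S)$ is unbounded as $S$ varies.
\item There is $c>0$ such that for every $k$ some pair $S$ of isometries has $\lambda_k(S)=0$ and $\ell(S)\ge c/k$.
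\end{enumerate}
\end{proposition}

Displacements and translation lengths in higher rank have since been compared in the work of Breuillard-Sert \cite{BS} on the joint spectrum, of Cantrell-Reyes-Sert \cite{CRS} on hyperbolic groups, and of Kassel-Potrie \cite{KP} on a simultaneous Abels-Margulis-Soifer lemma. These comparisons concern a fixed semigroup, under irreducibility or hyperbolicity assumptions. To our knowledge \eqref{bf-sym} had remained the best approximation of $\ell(S)$ that is uniform in $S$.

\subsection{Bruhat-Tits buildings and the finiteness property}
When $\delta=0$, Theorem \ref{main} says that $\ell(S)=\lambda_{k_0}(S)$ in a product of trees: the maximal speed is attained exactly by a word of bounded length. For Bruhat-Tits buildings, \cite[Section 7]{BF} gives $\lambda_\infty=\ell$ and an inequality with a multiplicative loss. We prove:

\begin{theorem}[Bochi inequality for Bruhat-Tits buildings]\label{BT}
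Let $\G$ be a connected semisimple group over a non-archimedean local field $F$, and let $X$ be its building, with a $CAT(0)$ metric. There are $k_0,p_0\in\N$ depending only on $\dim\G$, and $C=C(X)$, such that $\lambda_{k_0}(S)\ge\ell(S)-C$ for every finite $S\subset\G(F)$. If $F$ has positive characteristic, or residue characteristic greater than $p_0$, then
$$\lambda_{k_0}(S)=\ell(S).$$
\end{theorem}

The model for this equality is Breuillard's theorem on the joint spectral radius over ultrametric fields \cite[Theorem 7]{breuillard}, which we use in positive characteristic.

\subsection{The joint minimal displacement}
Breuillard and Fujiwara suspected that \eqref{bf-hyp} extends to all symmetric spaces, in the form $\lambda_k(S)\ge L(S)-C$. They asked the same for buildings \cite[Section 14, Question 4]{BF}. The answer is negative, so that $\ell(S)$ cannot be replaced by $L(S)$ in the theorems above.

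Let $c(X)$ be the supremum of the numbers $c$ for which there are $k,C$ with $\lambda_k(S)\ge cL(S)-C$ for all finite $S$. Here $S$ lies in $\Isom(X)^0$ or in $\G(F)$. Define $c_{\rm sym}(X)$ in the same way, using only sets with $S=S^{-1}$.

\begin{theorem}[a multiplicative loss is necessary for $L(S)$]\label{counter}
Let $X$ be a symmetric space of non-compact type, or a building as in Theorem \ref{BT}, of rank $r\ge2$.
\begin{enumerate}
\item $c(X)\le1/\sqrt2$. If $X$ is irreducible, then $c(X)\le1/\sqrt r$.
\item $c_{\rm sym}(X)<1$, and $c_{\rm sym}(X)=O(r^{-1/4})$ with an absolute implied constant.
\end{enumerate}
\end{theorem}

Together with \eqref{bf-hyp}, this shows that the proposed inequality holds exactly in rank one.

\subsection{The singular value pressure}
Let $\sigma_1\ge\dots\ge\sigma_d$ be the singular values of $A\in M_d(\R)$. Put $\varphi^s(A)=\sigma_1\cdots\sigma_k\sigma_{k+1}^{s-k}$ if $k<s\le k+1\le d$, and $\varphi^s(A)=|\det A|^{s/d}$ if $s>d$. For a Borel measure $\mu$ on $M_d(\R)$, let $\mu_n$ be the image of $\mu^{\otimes n}$ under multiplication, and let
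$$P(\mu,s):=\lim_{n\to\infty}\frac1n\log\int\varphi^s\,d\mu_n .$$
Morris conjectured the following Bochi-type inequality, allowing $K$ to depend continuously on $s$ \cite[Conjecture 2.7]{morris}. He proved it for $d=2$. He also proved it for rational $s$, with $N$ and $K$ growing with the denominator of $s$.

\begin{theorem}[Morris's conjecture]\label{pressure}
For each $d$ there are $N\in\N$ and $K>0$ such that, for all $s>0$ and all $\mu$ with $\int\varphi^sd\mu<\infty$,
$$\int\varphi^s\,d\mu_N\le K\,e^{P(\mu,s)}\Big(\int\varphi^s\,d\mu\Big)^{N-1}.$$
\end{theorem}

\subsection{About the proofs}
The proof of \eqref{bf-sym} approximates a direction in the Weyl chamber by a rational one and applies Bochi's inequality in the corresponding representation. The dimension of this representation grows as the approximation improves. Morris's denominators arise in the same way.

We keep from \cite{BF} the idea of passing to linear representations, but we avoid rational approximation. A trace identity of Razmyslov and Procesi writes a long product of matrices as a sum of terms involving shorter products. In each representation one of these terms is large. The main point (Proposition \ref{simult}) is that the \emph{same} term can be chosen large in several representations at once. This treats all real weights together. In a product of hyperbolic spaces the trace identity is replaced by a geometric argument and Ramsey's theorem.

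Invariant theory of matrices already underlies Bochi's proof \cite{bochi}. Inequalities bounding a long product in terms of the spectral radii of its subwords, in a single representation, are due to Oreg\'on-Reyes \cite{OR2}.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Shortening words}\label{sec-short}

In this section $(X,d)$ is any metric space. We reduce Theorem \ref{main} to a statement about products of a bounded number of isometries.

A \emph{splitting of order $N$} is a tuple $\pi=(u_0;u_1,\dots,u_m)$ of words in $N$ letters such that $m\ge1$, the words $u_1,\dots,u_m$ are non-empty, and each letter occurs exactly once in $u_0u_1\cdots u_m$. The word $u_0$ may be empty, and the letters may occur in any order. The finite set of all such splittings is denoted by $\Pi_N$. When elements $g_1,\dots,g_N$ of a group are substituted for the letters, we still write $u_i$ for the value of the word $u_i$.

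\begin{definition}
A group $G\le\Isom(X)$ has the \emph{$(N,C)$-shortening property}, where $C\ge 0$, if for all $x,y\in X$ and $g_1,\dots,g_N\in G$ there is a splitting of order $N$ such that
\begin{equation}\label{short}
d(x,g_1\cdots g_Ny)\le d(x,u_0y)+\sum_{i=1}^m\ell(u_i)+C .
\end{equation}
\end{definition}

\begin{proposition}\label{short-bochi}
Suppose that $G$ has the $(N,C)$-shortening property and has finite index $q$ in $H\le\Isom(X)$. Put $k_0=qN$. Then for all finite $S\subset H$, all $x\in X$ and all $n\ge0$,
$$L(S^n,x)\le n\big(\lambda_{k_0}(S)+C\big)+k_0L(S,x).$$
In particular $\ell(S)\le\lambda_{k_0}(S)+C$.
\end{proposition}

\begin{proof}
We use induction on $n$. For $n<k_0$ the triangle inequality suffices. Let $w=s_1\cdots s_n$ with $n\ge k_0$. Among the $qN+1$ prefixes $s_1\cdots s_i$, $0\le i\le k_0$, some $N+1$ lie in the same left coset of $G$. Cutting $w$ at these places gives $w=ag_1\cdots g_Nb$, where the $g_i$ are non-empty subwords, belong to $G$, and have total length at most $k_0$.

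Apply \eqref{short} to the points $a^{-1}x$ and $bx$:
$$d(x,wx)\le d(x,au_0bx)+\sum_{i=1}^m\ell(u_i)+C.$$
For $i\ge1$ we have $u_i\in S^{n_i}$ with $1\le n_i\le k_0$, so $\ell(u_i)\le n_i\lambda_{k_0}(S)$. Moreover $au_0b\in S^{n'}$ with $n'=n-\sum_{i\ge1} n_i<n$. The induction hypothesis for $n'$ gives the required bound on $d(x,wx)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rate} from Theorem \ref{main}]
Let $m=\lfloor k/k_0\rfloor$, so that $m\ge k/(2k_0)$. Then
$$m\ell(S)=\ell(S^m)\le\lambda_{k_0}(S^m)+C\le m\lambda_k(S)+C.\qedhere$$
\end{proof}

\section{Trace identities in several representations at once}\label{sec-trace}

This section contains the algebraic core of the paper, Proposition \ref{simult}. We begin with a lemma of linear algebra. Its proof is a variant of the usual argument showing that the tensor product of ultrametric norms is multiplicative on pure tensors.

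We consider two cases together. In the \emph{archimedean case}, $\Q$ carries its usual absolute value. In the \emph{ultrametric case}, it carries a non-archimedean absolute value and all seminorms are assumed ultrametric. For an integer $M\ge1$ we put $[M]=M$ in the first case and $[M]=|M|^{-1}$ in the second.

\begin{lemma}[simultaneous domination]\label{domination}
Let $E_1,\dots,E_r$ be $\Q$-vector spaces and $\Pi$ a finite set. Let $e_j\in E_j\setminus\{0\}$, $e_{j,\pi}\in E_j$ and $c_\pi\in\Q$ satisfy
\begin{equation}\label{tensor}
e_1\otimes\dots\otimes e_r=\sum_{\pi\in\Pi}c_\pi\,e_{1,\pi}\otimes\dots\otimes e_{r,\pi}.
\end{equation}
There is an integer $M\ge1$, depending only on these data, with the following property. In either case, for any seminorms $\|\cdot\|_j$ on the $E_j$, there is $\pi\in\Pi$ such that
$$\|e_j\|_j\le[M]\,\|e_{j,\pi}\|_j\qquad\text{for all }j=1,\dots,r.$$
\end{lemma}

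\begin{proof}
For each $j$ and each $B\subset\Pi$ such that $e_j$ lies in the span of $\{e_{j,\pi}:\pi\in B\}$, fix one relation $e_j=\sum_{\pi\in B}b_\pi e_{j,\pi}$ with $b_\pi\in\Q$. There are finitely many of these relations. Choose $M$ so that in each of them $\sum|b_\pi|\le M$ for the usual absolute value, and all $Mb_\pi$ are integers. For such a pair $(j,B)$ the set $B$ is non-empty, and in both cases
$$\|e_j\|_j\le[M]\max_{\pi\in B}\|e_{j,\pi}\|_j.$$

Given the seminorms, let $B_j=\{\pi:[M]\,\|e_{j,\pi}\|_j<\|e_j\|_j\}$. By the last inequality $e_j$ is not in the span of $\{e_{j,\pi}:\pi\in B_j\}$. So there is a linear form $f_j$ on $E_j$ with $f_j(e_j)=1$ and $f_j(e_{j,\pi})=0$ for $\pi\in B_j$. Applying $f_1\otimes\dots\otimes f_r$ to \eqref{tensor} gives
$$1=\sum_{\pi}c_\pi\prod_jf_j(e_{j,\pi}).$$
Some term is non-zero, and its index $\pi$ belongs to none of the $B_j$.
\end{proof}

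For a splitting $\pi$ of order $N$ and a tuple of square matrices $A=(A_1,\dots,A_N)$ put
$$\pi(A):=\tr(u_1(A))\cdots\tr(u_m(A))\;u_0(A).$$
This is multilinear in $A_1,\dots,A_N$. We need the following classical result.

\begin{theorem}[Razmyslov \cite{razmyslov}, Procesi \cite{procesi}]\label{RP}
Let $D\ge1$ and $N=D^2$. There are rational numbers $c_\pi$ such that
$$A_1\cdots A_N=\sum_{\pi\in\Pi_N}c_\pi\,\pi(A)\qquad\text{for all }A\in M_D(\Q)^N.$$
\end{theorem}

To obtain this form of the statement, recall Razmyslov's bound in the Nagata-Higman theorem. It says that in the free associative $\Q$-algebra the monomial $x_1\cdots x_N$ is a linear combination of elements $a\big(\sum_{\sigma}b_{\sigma(1)}\cdots b_{\sigma(D)}\big)c$. Here $\sigma$ runs over all permutations, the $b_i$ are non-empty words, and each letter occurs once in $ab_1\cdots b_Dc$. On $D\times D$ matrices, the polarized Cayley-Hamilton identity rewrites the sum over $\sigma$ as a combination of terms which each contain a trace.

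\begin{proposition}[simultaneous shortening of matrix products]\label{simult}
Let $d_1,\dots,d_r\ge1$, $D=d_1\cdots d_r$ and $N=D^2$. There is an integer $M=M(d_1,\dots,d_r)\ge1$ with the following property. Let $F$ be $\R$ or a non-archimedean valued field of characteristic zero. For each $j$ let $A^{(j)}\in M_{d_j}(F)^N$, and let $\|\cdot\|_j$ be a seminorm on the vector space $M_{d_j}(F)$, ultrametric if $F$ is. Then there is one splitting $\pi\in\Pi_N$ such that
$$\|A^{(j)}_1\cdots A^{(j)}_N\|_j\le[M]\,\|\pi(A^{(j)})\|_j\qquad\text{for all }j=1,\dots,r.$$
\end{proposition}

\begin{proof}
Let $E(n)=(M_n(\Q)^*)^{\otimes N}\otimes M_n(\Q)$ be the space of multilinear maps $M_n(\Q)^N\to M_n(\Q)$, and let $E_j=E(d_j)$. The Kronecker product identifies $\bigotimes_jM_{d_j}(\Q)$ with $M_D(\Q)$, and hence $\bigotimes_jE_j$ with $E(D)$. Under this identification $h_1\otimes\dots\otimes h_r$ is the unique multilinear map such that
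$$\Big(\bigotimes_jY^{(j)}_1,\dots,\bigotimes_jY^{(j)}_N\Big)\longmapsto\bigotimes_jh_j(Y^{(j)}_1,\dots,Y^{(j)}_N).$$

Let $e_j\in E_j$ be the product map and let $e_{j,\pi}\in E_j$ be the map $Y\mapsto\pi(Y)$. Products and traces of Kronecker products are computed factor by factor. Hence $\bigotimes_je_j$ is the product map of $M_D(\Q)$, and $\bigotimes_je_{j,\pi}$ is the map $Y\mapsto\pi(Y)$ of $M_D(\Q)$. So Theorem \ref{RP} is an identity of the form \eqref{tensor}.

Each $h\in E_j$ extends to a multilinear map over $F$, and $h\mapsto\|h(A^{(j)})\|_j$ is a seminorm on $E_j$. We conclude by Lemma \ref{domination}.
\end{proof}

\section{Symmetric spaces of non-compact type}\label{sec-sym}

We now prove case (1) of Theorem \ref{main}. The preliminaries are stated so as to cover buildings as well.

\subsection{Cartan and Jordan projections}\label{cartan}
Let $G=\Isom(X)^0$ and $F=\R$ if $X$ is a symmetric space. Let $G=\G(F)$ if $X$ is a building. Fix a point $o\in X$, a special vertex in the second case, and a maximal flat or apartment $\fa$ through $o$. We view $\fa$ as a Euclidean vector space of dimension $r$ with origin $o$, acted on by the Weyl group $W$. Let $\fa^+$ be a closed Weyl chamber and $\kappa:G\to\fa^+$ the Cartan projection, so that $d(o,go)=|\kappa(g)|$.

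We use the following standard fact (see \cite{tits} and \cite[Chapters 6 and 8]{BQ}). There are a basis $\chi_1,\dots,\chi_r$ of $\fa$ with $\fa^+=\sum_j\R_{\ge0}\chi_j$, representations $\rho_j:G\to\GL_{d_j}(F)$ with $d_j\le2^{\dim G}$, and a constant $c_0$, such that
\begin{equation}\label{norms}
\big|\log\|\rho_j(g)\|-\langle\chi_j,\kappa(g)\rangle\big|\le c_0\qquad(g\in G).
\end{equation}
The norm is the Euclidean operator norm if $F=\R$, and the largest absolute value of an entry otherwise.

Concretely, let $\mathfrak n_j$ be the Lie algebra of the unipotent radical of the $j$-th standard maximal parabolic subgroup, and $m_j$ its dimension. One can take for $\rho_j$ the subrepresentation of $\wedge^{m_j}\mathfrak g$ generated by the line $\wedge^{m_j}\mathfrak n_j$. Its highest restricted weight is a positive multiple of the $j$-th fundamental weight, and \eqref{norms} follows from the Cartan decomposition.

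Write $\Lambda$ for the spectral radius. By \eqref{norms} and Gelfand's formula, the Jordan projection $\nu(g)=\lim\kappa(g^n)/n$ exists, and
\begin{equation}\label{jordan}
\langle\chi_j,\nu(g)\rangle=\log\Lambda(\rho_j(g)),\qquad|\nu(g)|=\ell(g).
\end{equation}
Let $z\in\fa$ be the vector with $\langle\chi_j,z\rangle=1$ for all $j$. Let $D,N,M$ be the numbers attached to $d_1,\dots,d_r$ by Proposition \ref{simult}.

\subsection{The shortening property}

\begin{proposition}\label{short-sym}
If $X$ is a symmetric space of non-compact type, then $G$ has the $(N,C)$-shortening property with $C=c_1|z|$, where $c_1=\log M+N\log D+2c_0$.
\end{proposition}

\begin{proof}
Write $x=ao$ and $y=bo$ with $a,b\in G$. Apply Proposition \ref{simult} to the matrices $A^{(j)}_i=\rho_j(g_i)$ and the norms $\|Y\|_j=\|\rho_j(a)^{-1}Y\rho_j(b)\|$. Since $|\tr\rho_j(u)|\le D\Lambda(\rho_j(u))$ and $m\le N$, we get a splitting such that for every $j$
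$$\|\rho_j(a^{-1}g_1\cdots g_Nb)\|\le MD^N\,\|\rho_j(a^{-1}u_0b)\|\prod_{i=1}^m\Lambda(\rho_j(u_i)).$$
Put
$$v=\kappa(a^{-1}g_1\cdots g_Nb),\qquad v'=\kappa(a^{-1}u_0b)+\sum_{i=1}^m\nu(u_i)+c_1z.$$
By \eqref{norms} and \eqref{jordan} we have $\langle\chi_j,v\rangle\le\langle\chi_j,v'\rangle$ for every $j$. The vector $v$ is a non-negative combination of the $\chi_j$. Hence $\langle v,v\rangle\le\langle v,v'\rangle$, and so $|v|\le|v'|$. The triangle inequality for $|v'|$ now gives \eqref{short}.
\end{proof}

The group $G$ has finite index in $\Isom(X)$. So case (1) of Theorem \ref{main} follows from Propositions \ref{short-sym} and \ref{short-bochi}.

\section{Bruhat-Tits buildings}\label{sec-BT}

Here we prove Theorem \ref{BT}, with the notation of \S\ref{cartan}. To obtain an equality we must avoid the constant $c_0$, so we run the induction on matrices. For $t\in\R_{\ge0}^r$ put
$$\Phi_t(g)=\sum_jt_j\log\|\rho_j(g)\|,\qquad\Psi_t(g)=\sum_jt_j\log\Lambda(\rho_j(g)),$$
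$$\ell^t(S)=\lim_{n\to\infty}\frac1n\max_{g\in S^n}\Phi_t(g),\qquad\lambda^t_N(S)=\max_{1\le n\le N}\frac1n\max_{g\in S^n}\Psi_t(g).$$
Let $c_F=-\log|M|_F\ge0$ if $F$ has characteristic zero, and $c_F=0$ otherwise.

\begin{lemma}[Bochi inequality with real weights]\label{weights}
For all $t\in\R^r_{\ge0}$ and all finite $S\subset G$ we have $\ell^t(S)\le\lambda^t_N(S)+c_F\sum_jt_j$.
\end{lemma}

\begin{proof}
Suppose first that $F$ has characteristic zero, and call $\beta$ the right hand side. Choose $K$ so that $\Phi_t(w)\le n\beta+K$ whenever $w\in S^n$ and $0\le n<N$. We show by induction that this holds for all $n$.

Let $w=s_1\cdots s_Nb$ with $s_i\in S$ and $b\in S^{n-N}$. Apply Proposition \ref{simult} to the matrices $\rho_j(s_i)$ and the norms $Y\mapsto\|Y\rho_j(b)\|$. Since now $|\tr|\le\Lambda$, we get a splitting with
$$\Phi_t(w)\le\Phi_t(u_0b)+\sum_{i=1}^m\Psi_t(u_i)+c_F\sum_jt_j.$$
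If $n'<n$ is the length of $u_0b$, the right hand side is at most $n'\beta+K+(n-n')\beta$. This completes the induction, and gives $\ell^t(S)\le\beta$.

Suppose now that $F=\F_q((\varpi))$. We may assume $t\neq0$, and we discard the indices with $t_j=0$. Let $\Omega$ be the field of Hahn series in a variable $Y$, with real exponents and coefficients in $\overline{\F}_q$, valued by $|Y^a|=|\varpi|^a$. It is complete and algebraically closed. The substitution $\varpi\mapsto Y^{t_j}$ defines a field embedding $\iota_j:F\to\Omega$ with $|\iota_j(x)|=|x|^{t_j}$.

The representation $\rho=\bigotimes_j(\iota_j\circ\rho_j)$ over $\Omega$ has dimension at most $D$. It satisfies $\log\|\rho(g)\|=\Phi_t(g)$, and hence $\log\Lambda(\rho(g))=\Psi_t(g)$. By \cite[Theorem 7]{breuillard}, over a complete algebraically closed non-archimedean field the joint spectral radius of a bounded set $\Sigma$ of $n\times n$ matrices equals $\max_{k\le n^2}\sup_{g\in\Sigma^k}\Lambda(g)^{1/k}$. For $\Sigma=\rho(S)$ this gives $\ell^t(S)\le\lambda_N^t(S)$.
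\end{proof}

\begin{proof}[Proof of Theorem \ref{BT}]
We may assume $\ell(S)>0$. Pick $w_n\in S^n$ with $d(o,w_no)=L(S^n,o)$. Along a subsequence, $\kappa(w_n)/n$ converges to $\ell(S)\xi$ for a unit vector $\xi\in\fa^+$. Write $\xi=\sum t_j\chi_j$ with $t_j\ge0$.

By \eqref{norms}, $\Phi_t(w_n)/n\to\ell(S)$ along this subsequence, so $\ell(S)\le\ell^t(S)$. By \eqref{jordan}, $\Psi_t(g)=\langle\xi,\nu(g)\rangle\le\ell(g)$, so $\lambda^t_N(S)\le\lambda_N(S)$. Finally $\sum t_j=\langle\xi,z\rangle\le|z|$. Lemma \ref{weights} therefore gives
$$\ell(S)\le\lambda_N(S)+c_F|z|.$$

For a given $\dim\G$ there are finitely many possible tuples $(d_1,\dots,d_r)$. Let $k_0$ and $p_0$ be the largest corresponding values of $N$ and $M$. If $F$ has characteristic zero and residue characteristic greater than $p_0$, then $|M|_F=1$ and $c_F=0$.
\end{proof}

\section{Products of hyperbolic spaces}\label{sec-hyp}

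In this section we prove case (2) of Theorem \ref{main}, without linear algebra. A metric space is \emph{$\delta$-hyperbolic} if any two pairs of points $(x,y)$ and $(x',y')$ satisfy
\begin{equation}\label{four}
d(x,y)+d(x',y')\le\max\{d(x,x')+d(y,y'),\ d(x,y')+d(y,x')\}+2\delta.
\end{equation}

\subsection{Two lemmas in a single factor}
The first lemma is a metric version of the identity $g+g^{-1}=\tr(g)\,I$ in $\SL_2$. The inequality \eqref{square} in its proof is known (see \cite{OR}); we recall the argument.

\begin{lemma}\label{CH}
If $g$ is an isometry of a $\delta$-hyperbolic space, then for all points $x,y$
$$d(gx,y)\le\max\{d(x,gy),\ d(x,y)+\ell(g)\}+4\delta.$$
\end{lemma}

\begin{proof}
Put $a_n=d(x,g^nx)$ and $\theta=a_2-a_1-2\delta$. For $n\ge1$, condition \eqref{four} for the pairs $(x,g^2x)$ and $(gx,g^{n+1}x)$ reads $a_n+\theta\le\max\{a_{n-1},a_{n+1}\}$. If $\theta>0$, an induction starting from $a_1\ge a_0$ gives $a_{n+1}\ge a_n+\theta$ for all $n\ge1$, and so $\ell(g)\ge\theta$. Thus in all cases
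\begin{equation}\label{square}
a_2\le a_1+\ell(g)+2\delta .
\end{equation}
Condition \eqref{four} for the pairs $(gx,y)$ and $(x,g^{-1}x)$ gives
$$d(gx,y)+a_1\le\max\{a_1+d(x,gy),\ a_2+d(x,y)\}+2\delta.$$
It remains to insert \eqref{square}.
\end{proof}

The second lemma says that four oriented segments cannot pairwise overlap in opposite directions.

\begin{lemma}\label{segments}
Given four pairs $(x_i,y_i)$ of points in a $\delta$-hyperbolic space, there are $i\ne j$ with
$$d(x_i,y_i)+d(x_j,y_j)\le d(x_i,y_j)+d(x_j,y_i)+12\delta.$$
\end{lemma}

\begin{proof}
By Gromov's tree approximation \cite[Chapter 2, Theorem 12]{GH}, a $\delta$-hyperbolic space with at most $2^k+2$ points maps to a finite metric tree in such a way that no distance increases and none decreases by more than $2k\delta$. Taking $k=3$, we are reduced to the case of eight vertices of a finite tree, with $\delta=0$.

Suppose that the inequality fails for all $i\ne j$. Distances are sums of edge lengths. An edge contributes more to the left hand side than to the right hand side only if it separates $\{x_i,y_j\}$ from $\{x_j,y_i\}$. So any two of the oriented segments $\gamma_i=[x_i,y_i]$ cross some edge in opposite directions. They then cross all their common edges in opposite directions.

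By the Helly property of trees the four segments have a common vertex $p$. Each $\gamma_i\cap\gamma_j$ is a non-trivial path containing $p$, so it contains an edge at $p$. One of the two segments leaves $p$ by this edge and the other arrives by it. We write $i\to j$ if $\gamma_i$ leaves $p$ by the edge along which $\gamma_j$ arrives. There are six pairs and four indices, so $i\to j$ and $i\to k$ for some distinct $i,j,k$. Then $\gamma_j$ and $\gamma_k$ cross an edge in the same direction, a contradiction.
\end{proof}

\subsection{The shortening property}
Let $X=X_1\times\dots\times X_r$ with each $X_a$ $\delta$-hyperbolic, and let $G=\prod_a\Isom(X_a)$. By Ramsey's theorem there is $N=N(r)$ such that every $r$-colouring of the pairs in $\{0,\dots,N\}$ has a monochromatic set of size four.

\begin{proposition}\label{short-hyp}
The group $G$ has the $(N,16\delta\sqrt r)$-shortening property.
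\end{proposition}

\begin{proof}
Let $x,y\in X$ and $g_1,\dots,g_N\in G$. For $0\le i\le N$, and for $i<j\le N$, put
$$x_i=(g_1\cdots g_i)^{-1}x,\qquad y_i=g_{i+1}\cdots g_Ny,\qquad h_{ij}=g_{i+1}\cdots g_j.$$
Then $h_{ij}x_j=x_i$ and $h_{ij}y_j=y_i$. Write $d_a$ and $\ell_a$ for distances and translation lengths measured in $X_a$. The number $R_a=d_a(x_i,y_i)=d_a(x,g_1\cdots g_Ny)$ does not depend on $i$. Call the pair $i<j$ \emph{bad in $X_a$} if
$$d_a(x_i,y_j)<R_a-\ell_a(h_{ij})-16\delta .$$
For such a pair, Lemma \ref{CH} applied to $h_{ij}$ and the points $y_j,x_j$ gives
$$d_a(x_j,y_i)\le\max\{d_a(x_i,y_j),\ R_a+\ell_a(h_{ij})\}+4\delta=R_a+\ell_a(h_{ij})+4\delta.$$
Hence $d_a(x_i,y_j)+d_a(x_j,y_i)<2R_a-12\delta$. By Lemma \ref{segments}, no four indices are pairwise bad in the same factor.

By the choice of $N$, some pair $i<j$ is bad in no factor. For this pair $R_a\le d_a(x_i,y_j)+\ell_a(h_{ij})+16\delta$ for all $a$. Take Euclidean norms over $a$, and note that $\ell(h)^2=\sum_a\ell_a(h)^2$ for $h\in G$. We get
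$$d(x,g_1\cdots g_Ny)\le d(x_i,y_j)+\ell(h_{ij})+16\delta\sqrt r.$$
This is \eqref{short} with $u_0=g_1\cdots g_i\,g_{j+1}\cdots g_N$ and $u_1=h_{ij}$.
\end{proof}

Since $[H:G]\le r!$, case (2) of Theorem \ref{main} follows from Proposition \ref{short-bochi}, with $k_0=r!\,N(r)$.

\section{Examples in a flat and in the hyperbolic plane}\label{sec-ex}

We now prove Proposition \ref{sharp} and Theorem \ref{counter}. All the examples but one are built in the group $\fa\rtimes W$ of affine isometries of a flat, and then transferred to $X$ at a large scale. The notation is that of \S\ref{cartan}.

\begin{lemma}\label{transfer}
There is $R=R(X)$ with the following property. For every finite $S\subset\fa\rtimes W$ and every $T>0$ there is a finite $S_T\subset G$ such that $L(S_T)$, $\ell(S_T)$ and $\lambda_k(S_T)$ differ by at most $R$ from $TL(S)$, $T\ell(S)$ and $T\lambda_k(S)$ respectively, for all $k$. If $S=S^{-1}$, one can take $S_T=S_T^{-1}$.
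\end{lemma}

\begin{proof}
The stabilizer of $\fa$ in $G$ induces a group containing $W$ and a cocompact group of translations. So there is $R$ such that, for each $s:x\mapsto wx+v$ in $S$, some $s_T\in G$ acts on $\fa$ by $x\mapsto wx+v_T$ with $|v_T-Tv|\le R$. Let $S_T$ consist of these elements. If $S=S^{-1}$ we add their inverses, noting that $s_T^{-1}$ is an admissible choice for $(s^{-1})_T$.

If $u_T$ is a word of length $n$ in $S_T$ and $u$ is the corresponding word in $S$, then $|u_T(Tx)-Tu(x)|\le nR$ for all $x\in\fa$. This proves the estimates for the action on $\fa$. The quantities $\ell$ and $\lambda_k$ can be computed at the base point $o\in\fa$. The quantity $L$ is the same in $X$ as in $\fa$, because the nearest point projection onto $\fa$ is $1$-Lipschitz and commutes with $S_T$.
\end{proof}

Letting $T\to\infty$ we see that $c(X)\le\ell(S)/L(S)$ for every finite $S\subset\fa\rtimes W$ with $L(S)>0$. The same bound holds for $c_{\rm sym}(X)$ when $S=S^{-1}$.

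\subsection{Large minimal displacement and slow escape}

\begin{example}[a pair with the same linear part]\label{ex-pair}
Let $w\in W$ have $m$ distinct complex eigenvalues. For each eigenvalue $\zeta$ choose an eigenvector $v_\zeta\in\fa\otimes\C$ of norm $1/\sqrt m$, with $v_{\bar\zeta}=\overline{v_\zeta}$. These vectors are orthogonal, and $v=\sum v_\zeta$ is a unit vector of $\fa$. Let $S$ consist of the two maps $x\mapsto wx\pm v$. The two images of any point are at distance $2$, so $L(S)\ge1$.

An element $g\in S^n$ sends $0$ to a vector $\sum_{i=0}^{n-1}\pm w^iv$. Let $n$ be a multiple of the order of $w$, and let $\xi\in\fa$ be a unit vector. Orthogonality of characters and Bessel's inequality give
$$\sum_{i=0}^{n-1}\langle w^iv,\xi\rangle^2=n\sum_\zeta|\langle v_\zeta,\xi\rangle|^2\le\frac nm.$$
By the Cauchy-Schwarz inequality $\langle g0,\xi\rangle\le n/\sqrt m$. Hence $\ell(S)\le1/\sqrt m$.
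\end{example}

\begin{example}[three involutions]\label{ex-three}
Let $\alpha,\beta$ be distinct simple roots. Let $v_1,v_2,v_3$ be the unit vectors in the directions of $\alpha$, $\beta$ and $-\alpha-\beta$. There are involutions $w_i\in W$ with $w_iv_i=-v_i$. Indeed we can take reflections if $\langle\alpha,\beta\rangle<0$, since $\alpha+\beta$ is then a root. If $\langle\alpha,\beta\rangle=0$ we take reflections for $w_1,w_2$, and $w_3=w_1w_2$.

Let $S$ consist of the three involutions $s_i:x\mapsto w_ix+v_i$. We have $\langle s_ix-x,v_i\rangle=1-2\langle x,v_i\rangle$. A positive combination of the $v_i$ vanishes, so every $x$ satisfies $\langle x,v_i\rangle\le0$ for some $i$. Hence $L(S)\ge1$. On the other hand $|s_is_j0|=|v_j-v_i|<2$ for all $i,j$. Hence $\ell(S)\le\frac12L(S^2,0)<1$.
\end{example}

\begin{example}[many involutions]\label{ex-many}
Let $n\ge2$ satisfy $n(n-1)\le r$. The Dynkin diagram is a forest, so there are $\binom n2$ mutually orthogonal simple roots. Use their directions as part of a system of orthonormal coordinates, and call the corresponding coordinates $x_{ij}$, $1\le i<j\le n$. Let $S=\{s_1,\dots,s_n\}$, where $s_i$ replaces $x_{ij}$ by $1-x_{ij}$ for $j>i$, replaces $x_{ji}$ by $-1-x_{ji}$ for $j<i$, and fixes the other coordinates. These are involutions in $\fa\rtimes W$. We have
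$$\sum_i|s_ix-x|^2=\sum_{i<j}\big((1-2x_{ij})^2+(1+2x_{ij})^2\big)\ge n(n-1),$$
so $L(S)\ge\sqrt{n-1}$.

Let $g$ be a word in which $s_i$ occurs $f_i$ times. On the coordinate $x_{ij}$ it acts as an alternating word in $s_i,s_j$ of length at most $2\min\{f_i,f_j\}+1$. So this coordinate of $g0$ is at most $2\sqrt{f_if_j}+1$ in absolute value. It follows that $|g0|\le\sqrt2\sum_if_i+n$, and $\ell(S)\le\sqrt2$.
\end{example}

\begin{proof}[Proof of Theorem \ref{counter}]
For (1) we use Example \ref{ex-pair}. When $r\ge2$ a reflection has two distinct eigenvalues. When $W$ is irreducible, some element has $r$ distinct eigenvalues. In type $D_r$ take a cyclic permutation of the $r$ coordinates. In the other types take a Coxeter element, since the exponents of $W$ are then distinct.

Part (2) follows from Example \ref{ex-three}, and from Example \ref{ex-many} with $n=\lfloor\sqrt r\rfloor$ when $r\ge4$.
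\end{proof}

\begin{remark}
For $X=\SL_n(\C)/\SU_n$ we get $c(X)\le1/\sqrt{n-1}$. This is very close to the constant $1/\sqrt n$ in \cite[Proposition 1.6]{BF}. However, the proof given there bounds $d(o,go)$ by $\sqrt n\log\|g\|$. For $n\ge3$ such a bound also requires control of $\|g^{-1}\|$, so that the argument applies as written to symmetric sets. We therefore do not claim to have determined the order of $c(X)$.
\end{remark}

\subsection{Sharpness of the Bochi inequality}

\begin{proof}[Proof of Proposition \ref{sharp}]
(1) Let $n=|W|$ and write $W=\{w_i:i\in\Z/n\Z\}$. Let $v\in\fa$ be a unit vector with trivial stabilizer in $W$, and let $\tau$ be the translation by $v$. Let $S$ consist of the maps $s_i=w_i\tau w_{i+1}^{-1}$. We have $|s_i0|=1$, and $s_1\cdots s_n=w_1\tau^nw_1^{-1}$ is a translation of length $n$. Hence $\ell(S)=1$.

Now $|s_is_j0|=|v+w_{i+1}^{-1}w_jv|<2$ unless $j=i+1$. If $u$ is a word of length $l<n$, then $u^2$ contains a subword $s_is_j$ with $j\ne i+1$. So $2\ell(u)\le|u^20|<2l$. Therefore $\lambda_{n-1}(S)<\ell(S)$, and we conclude by Lemma \ref{transfer} with $T\to\infty$.

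(2) The space $X$ contains a totally geodesic rescaled hyperbolic plane, on which $\SL_2(\R)$ acts through a homomorphism to $G$. So it is enough to treat the hyperbolic plane. Let $E_{12},E_{21}$ be the elementary matrices, and let $S=\{a,b\}$ with $a=I+E_{12}/k$ and $b=I-E_{21}/k$.

A word of length $n\le k$ in $a,b$ has trace $2+\sum_{j\ge1}(-1)^jc_jk^{-2j}$, where $c_j$ counts its alternating subsequences of length $2j$. We have $c_1\le\binom n2$ and $c_{j+1}\le\binom n2c_j$. So the numbers $c_jk^{-2j}$ are non-increasing and at most $1/2$, and the trace lies in $[3/2,2]$. Hence $\lambda_k(S)=0$.

On the other hand $a^{3k}b^{3k}\in S^{6k}$ has trace $-7$. Its translation length is a positive constant, and so $\ell(S)\ge c/k$.
\end{proof}

The proof of (1) also applies to buildings, so $k_0\ge|W|$ in Theorem \ref{BT} as well.

\section{Application to the singular value pressure}\label{sec-pressure}

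We deduce Theorem \ref{pressure} from the results of Section \ref{sec-trace}. For $s>d$ the function $\varphi^s$ is multiplicative, and the inequality holds with $K=1$ and any $N$. So let $k<s\le k+1\le d$. Put $\rho_1=\wedge^k$, $\rho_2=\wedge^{k+1}$, $t_1=k+1-s$, $t_2=s-k$ and $D=\binom dk\binom d{k+1}$. With the convention $0^0=1$ we have
$$\varphi^s(A)=\|\rho_1(A)\|^{t_1}\|\rho_2(A)\|^{t_2}.$$
Define
$$\psi(A)=|\tr\rho_1(A)|^{t_1}|\tr\rho_2(A)|^{t_2},\qquad a_n=\int\psi\,d\mu_n,\qquad b_n=\int\varphi^s\,d\mu_n,$$
with $b_0=1$, and write $P=P(\mu,s)$. The sequence $b_n$ is submultiplicative, $e^P\le b_1$, and $a_n\le Db_n$. We may restrict $\mu$ to the set $\{\varphi^s>0\}$, where it is $\sigma$-finite, so Tonelli's theorem applies.

\begin{lemma}\label{traces}
There is $K_1=K_1(d,k)\ge1$ such that $a_m\le K_1e^{mP}$ for all $m\ge1$.
\end{lemma}

\begin{proof}
For a permutation $\sigma$ of $\{0,\dots,D\}$ put $T_\sigma(A_0,\dots,A_D)=\prod_c\tr(A_c)$. Here $c$ runs over the cycles of $\sigma$, and $A_c$ is the product of the $A_i$ along $c$. The fundamental trace identity \cite{procesi,razmyslov} states that $\sum_\sigma\operatorname{sgn}(\sigma)T_\sigma=0$ on $D\times D$ matrices.

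This expresses $T_{\rm id}$ in terms of the other $T_\sigma$. As in the proof of Proposition \ref{simult}, Kronecker products turn it into an identity of the form \eqref{tensor}, with $r=2$, in spaces of multilinear forms. Apply Lemma \ref{domination} to the seminorms $h\mapsto|h(\rho_j(A_0),\dots,\rho_j(A_D))|$, and raise the two resulting inequalities to the powers $t_1$ and $t_2$. We get $M_1=M_1(d,k)$ such that
$$\psi(A_0)\cdots\psi(A_D)\le M_1\sum_{\sigma\ne{\rm id}}\prod_c\psi(A_c)\qquad(A_i\in M_d(\R)).$$
Integrating each $A_i$ against $\mu_m$ gives $a_m^{D+1}\le M_1\sum_{\sigma\ne{\rm id}}\prod_ca_{m|c|}$.

Let $K_1=(D+1)!\,M_1$ and suppose $a_m>0$. Then some $\sigma\ne{\rm id}$ satisfies $\prod_c(a_{m|c|}/a_m^{|c|})\ge1/K_1$. Cycles of length one contribute a factor $1$. So some cycle, of length $n\ge2$, satisfies $a_{mn}\ge a_m^n/K_1$.

Put $\alpha_m=(a_m/K_1)^{1/m}$. We have shown that for each $m$ with $\alpha_m>0$ there is $n\ge2$ with $\alpha_{mn}\ge\alpha_m$. Iterating, $\alpha_m\le\limsup_n\alpha_n\le\lim_n b_n^{1/n}=e^P$.
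\end{proof}

\begin{proof}[Proof of Theorem \ref{pressure}]
Let $N=D^2$. Proposition \ref{simult} for $\rho_1,\rho_2$ gives
$$\varphi^s(A_1\cdots A_N)\le M\sum_{\pi\in\Pi_N}\varphi^s(u_0(A))\prod_{i=1}^m\psi(u_i(A)).$$
The words of a splitting involve disjoint sets of variables. Let $n_i$ be the length of $u_i$. Integrating and using Lemma \ref{traces}, we get
$$b_N\le M\sum_\pi b_{n_0}\prod_{i=1}^ma_{n_i}\le MK_1^N\sum_\pi b_1^{n_0}e^{(N-n_0)P}\le MK_1^N|\Pi_N|\,e^Pb_1^{N-1}.$$
The last step uses $n_0<N$ and $e^P\le b_1$. By submultiplicativity the inequality persists, with the same constant, for products of length greater than $N$. It remains to take the largest constants over $k\in\{0,\dots,d-1\}$.
\end{proof}

\section{Questions}

\noindent{\bf 1.} For $S\subset\Isom(X)^0$, does Theorem \ref{main} hold with $k_0=|W|$? In rank one it does, by \eqref{bf-hyp}. Proposition \ref{sharp} excludes any smaller value.

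\medskip
\noindent{\bf 2.} Does the equality in Theorem \ref{BT} hold over $p$-adic fields for the finitely many remaining primes? Does it hold in every Euclidean building? Our argument leaves the error $c_F|z|$, which comes from the denominators in Lemma \ref{domination}.

\medskip
\noindent{\bf 3.} What are the orders of magnitude of $c(X)$ and $c_{\rm sym}(X)$ for irreducible $X$ of large rank?

\medskip
\noindent{\bf 4.} Does the shortening property hold for the product of a higher rank symmetric space and an arbitrary hyperbolic space? Does it hold for finite dimensional $CAT(0)$ cube complexes (compare \cite[Section 14, Question 6]{BF})?

\begin{thebibliography}{99}

\bibitem{BQ} Y. Benoist and J.-F. Quint, \emph{Random walks on reductive groups}, Ergeb. Math. Grenzgeb. 62, Springer, 2016.

\bibitem{BW} M. A. Berger and Y. Wang, \emph{Bounded semigroups of matrices}, Linear Algebra Appl. 166 (1992), 21--27.

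\bibitem{bochi} J. Bochi, \emph{Inequalities for numerical invariants of sets of matrices}, Linear Algebra Appl. 368 (2003), 71--81.

\bibitem{breuillard} E. Breuillard, \emph{On the joint spectral radius}, in Analysis at Large, Springer, 2022; arXiv:2103.09089.

\bibitem{BF} E. Breuillard and K. Fujiwara, \emph{On the joint spectral radius for isometries of non-positively curved spaces and uniform growth}, Ann. Inst. Fourier 71 (2021), 317--391. Numbering refers to arXiv:1804.00748.

\bibitem{BS} E. Breuillard and C. Sert, \emph{The joint spectrum}, J. London Math. Soc. 103 (2021), 943--990.

\bibitem{CRS} S. Cantrell, E. Reyes and C. Sert, \emph{The joint translation spectrum and Manhattan manifolds}, arXiv:2411.06375.

\bibitem{GH} \'E. Ghys and P. de la Harpe (eds.), \emph{Sur les groupes hyperboliques d'apr\`es Mikhael Gromov}, Progr. Math. 83, Birkh\"auser, 1990.

\bibitem{KP} F. Kassel and R. Potrie, \emph{A simultaneous Abels-Margulis-Soifer lemma}, arXiv:2508.08111.

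\bibitem{morris} I. D. Morris, \emph{An inequality for the matrix pressure function and applications}, Adv. Math. 302 (2016), 280--308; arXiv:1507.00642.

\bibitem{OR} E. Oreg\'on-Reyes, \emph{Properties of sets of isometries of Gromov hyperbolic spaces}, Groups Geom. Dyn. 12 (2018), 889--910.

\bibitem{OR2} E. Oreg\'on-Reyes, \emph{A new inequality about matrix products and a Berger-Wang formula}, J. \'Ec. polytech. Math. 7 (2020), 185--200.

\bibitem{procesi} C. Procesi, \emph{The invariant theory of $n\times n$ matrices}, Adv. Math. 19 (1976), 306--381.

\bibitem{razmyslov} Yu. P. Razmyslov, \emph{Trace identities of full matrix algebras over a field of characteristic zero}, Izv. Akad. Nauk SSSR Ser. Mat. 38 (1974), 723--756.

\bibitem{tits} J. Tits, \emph{Repr\'esentations lin\'eaires irr\'eductibles d'un groupe r\'eductif sur un corps quelconque}, J. Reine Angew. Math. 247 (1971), 196--220.

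\end{thebibliography}

\end{document}
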